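\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\msh}{\mu sh}
\DeclareMathOperator{\mhom}{\mu hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cont}{Cont}
\def\SSi{\mathrm{SS}^\infty}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Microsheaves and contact structures on tori]{Microsheaves and homotopy groups of the space of contact structures on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bourgeois' conjecture that $T^{2n+1}$ carries a $T^2$-invariant contact structure at which the fundamental group of the space of contact structures contains $\ZZ^{2n-1}$. For $n\ge 2$, the rank can be made arbitrarily large. For $n\ge 4$, we construct a single $T^2$-invariant contact structure at which every homotopy group contains a free abelian group of infinite rank.
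\end{abstract}

\maketitle

\section{Introduction}

Bourgeois \cite{B2} used contact homology to detect homotopy classes in the space $\Xi(Y)$ of cooriented contact structures on a closed manifold $Y$. At Lutz's $T^2$-invariant contact structure on $T^5$, he found a subgroup $\ZZ^3$ of the fundamental group, extending a result of Geiges and Gonzalo \cite{GG} on $T^3$. He conjectured that, for every $n$, some $T^2$-invariant contact structure $\xi$ on $T^{2n+1}$ satisfies $\ZZ^{2n-1}\subset\pi_1(\Xi(T^{2n+1}),\xi)$. The obstacle was the control of contractible Reeb orbits. He also found an infinite cyclic subgroup in one higher homotopy group for certain unit cotangent bundles. For $n=1$, the conjectured rank is exact, by Geiges and Klukas \cite{GK}. Further essential loops and spheres in higher dimensions were found on other manifolds in \cite{CP,CS,MN,Gi,FG,BC}. We know of no earlier proof of the conjecture.

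We prove the conjecture, and show that the homotopy groups can be much larger than it predicts. Call a class \emph{formally trivial} if it vanishes in the space of almost contact structures, and write $\ZZ^\infty$ for the free abelian group of countably infinite rank. We obtain $T^2$-invariant contact structures $\xi$ on $T^{2n+1}$ with the following properties.
\begin{itemize}
\item For every $n\ge1$, the translations generate a formally trivial subgroup $\ZZ^{2n-1}$ of $\pi_1(\Xi(T^{2n+1}),\xi)$ (Proposition \ref{prop:conj}).
\item For every $n\ge 2$ and every $r$, one can choose $\xi$ so that this fundamental group contains $\ZZ^{2n-1+r}$ (Proposition \ref{prop:rank}).
\item For every $n\ge4$, one can choose $\xi$ so that $\pi_k(\Xi(T^{2n+1}),\xi)$ contains a formally trivial subgroup $\ZZ^\infty$ for all $k\ge1$ simultaneously (Proposition \ref{prop:inf}).
\end{itemize}
We do not know whether the last statement holds for $n=2,3$.

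The method avoids closed Reeb orbits. We embed a covering of the torus in a cosphere bundle and study how contact isotopies move Legendrians there. Massot and Niederkr\"uger \cite{MN} earlier used non-displaceability to detect contact mapping classes, and Sabloff and Sullivan \cite{SS} studied families of Legendrians by related means. Our rigidity comes from the doubling construction of Guillermou \cite{Gu} and Nadler and Shende \cite{NS}, in the form given by Kuo and Li \cite{KL}.

We recall what we need from microlocal sheaf theory \cite{KS,KL}. Let $X$ be a closed connected analytic manifold and $\Bbbk$ a field. Let $\Sh(X)$ be the stable $\infty$-category of sheaves of complexes of $\Bbbk$-vector spaces, with no boundedness or finiteness condition. A sheaf $F$ has a microsupport at infinity $\SSi(F)\subset S^*X$. Microsheaves form a sheaf of categories on $S^*X$, obtained by sheafifying $O\mapsto \Sh(X)/\{F:\SSi(F)\cap O=\emptyset\}$. Morphisms between microsheaves form sheaves, denoted by $\mhom$. For a compact, possibly singular Legendrian $\Lambda$, we write $\Sh_\Lambda$ and $\msh(\Lambda)$ for the sheaves and the microsheaves microsupported in $\Lambda$, and $\mm:\Sh_\Lambda\to\msh(\Lambda)$ for microlocalization. We use three facts.

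\smallskip
\noindent(S1) \cite{GKS} A contact isotopy $\phi_s$, $s\in[0,1]$, of $S^*X$ defines an autoequivalence $Q_\phi$ of $\Sh(X)$ with $\SSi(Q_\phi F)=\phi_1(\SSi(F))$. It therefore induces equivalences $\phi_*:\msh(\Lambda)\to\msh(\phi_1\Lambda)$ compatible with $\mm$ and $\mhom$. If all $\phi_s$ are the identity on an open set $O$, then $Q_\phi$ is naturally isomorphic to the identity on sheaves with $\SSi\subset O$.

\smallskip
\noindent(S2) \cite[Part 10]{Gu} Over a contractible open subset of a smooth Legendrian there is a simple microsheaf, that is, one of microlocal rank one. Tensoring with a simple microsheaf identifies local systems with microsheaves. In particular, two simple microsheaves over a connected open set differ by a shift and a rank one local system.

\smallskip
\noindent(S3) \cite[Section 4]{KL}, \cite{Ku} Let $\LL$ be a compact subanalytic Legendrian, $R_t$ any Reeb flow, and $Q_t$ its quantization. For small $\delta>0$ there is a functor $w:\msh(\LL)\to\Sh_{R_{-\delta}\LL\cup R_\delta\LL}$ whose microlocalizations along $R_{\pm\delta}\LL$ are $(R_{\pm\delta})_*$, up to shifts. For $F,G\in\Sh_\LL$ and $\cF\in\msh(\LL)$, there are natural isomorphisms
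$$
\Hom(F,G)\cong\Hom(Q_{-\delta}F,G),\qquad \Hom(w\cF[-1],G)\cong\Hom(\cF,\mm G).
$$

\section{Automorphisms of microsheaves}\label{sec:aut}

By Gray stability, $\pi_k(\Xi(Y),\xi)=\pi_k(\Diff(Y),\Cont(Y,\xi))$. To show that a class is nonzero, we therefore need constraints on contact isotopies. They will all come from the following statement about three parallel copies of a Legendrian.

\begin{lemma}\label{lem:copies}
Let $\Lambda\subset S^*X$ be a compact Legendrian, $R_t$ a Reeb flow and $c>0$. Assume that the copies $\Lambda^t=R_t\Lambda$, $|t|\le 3c$, are subanalytic and pairwise disjoint. Let $\phi_s$ be a contact isotopy of $S^*X$ with $\phi_1(\Lambda)=\Lambda$.
\begin{enumerate}
\item[(a)] If $\msh(\Lambda)\ne0$, then $\phi_1$ does not exchange $\Lambda^c$ and $\Lambda^{2c}$.
\item[(b)] If all $\phi_s$ are the identity near $\Lambda^c\cup\Lambda^{2c}$, then $\phi_*$ is isomorphic to the identity functor of $\msh(\Lambda)$.
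\end{enumerate}
\end{lemma}

Part (a) is an analogue of Mishachev's theorem \cite{Mi} on copies of the Legendrian unknot in dimension $3$. The lemma is proved in the Appendix.

We apply it to copies that are very far apart. Let $U\subset S^*X$ be open, and let $R$ be a complete contact vector field on $U$, with flow $R_t$. We call a compact Legendrian $\Lambda\subset U$ \emph{escaping} if the following conditions hold.
\begin{enumerate}
\item[(E1)] The field $R$ is positively transverse to the contact structure along $\Lambda$. The copies $\Lambda^t=R_t\Lambda$, $t\in\RR$, are pairwise disjoint and leave every compact subset of $U$ as $t\to\pm\infty$.
\item[(E2)] A neighborhood of $\Lambda$ has an analytic structure in which the contact structure and $R$ are analytic and $\Lambda$ is subanalytic.
\end{enumerate}
For smooth $\Lambda$, (E2) follows from (E1) by the Legendrian neighborhood theorem.

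\begin{proposition}\label{prop:rigid}
Let $\Lambda\subset U$ be escaping, and let $\phi_s$ be a contact isotopy of $U$.
\begin{enumerate}
\item[(a)] If $\Lambda$ is smooth and nonempty, then $\phi_1(\Lambda)$ meets $\bigcup_t\Lambda^t$.
\item[(b)] If $\phi_1(\Lambda)=\Lambda$, then $\phi_1^*\mhom(\cF,\cF')\cong\mhom(\cF,\cF')$ as sheaves on $\Lambda$, for all $\cF,\cF'\in\msh(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to the case where the analytic structure in (E2) is that of $S^*X$. Approximate the inclusion of the neighborhood in (E2) by an analytic embedding. It pulls back the contact structure of $S^*X$ to an analytic one, close to the given one. Gray's argument along a linear path of analytic contact forms corrects it to an analytic contact embedding of a smaller neighborhood, close to the inclusion. This embedding extends, near $\Lambda$, to a contactomorphism of $S^*X$ isotopic to the identity. By (S1), we may replace all data by their images.

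Near $\Lambda$, the field $R$ is the Reeb field of a contact form, which we extend to $S^*X$. So Lemma \ref{lem:copies} applies for small $c$. By cutting off the Hamiltonian of $R$, we can slide any of the three copies along the flow, keeping the others fixed, as long as their order is preserved.

(a) Take $\Bbbk=\mathbb F_2$. By (S2), simple microsheaves on $\Lambda$ are locally unique up to shift and have no nontrivial automorphisms. The direct sums of all their shifts therefore glue to a nonzero object of $\msh(\Lambda)$.

Suppose that $\phi_1(\Lambda)$ misses every $\Lambda^t$. Choose $N$ such that $\bigcup_s\phi_s(\Lambda)$ misses $\Lambda^t$ for $|t|\ge N$. Slide $(\Lambda,\Lambda^c,\Lambda^{2c})$ to $(\Lambda^{-N},\Lambda,\Lambda^N)$. Then move the second copy successively along
$$
\phi_s(\Lambda),\qquad R_{2Ns}\phi_1(\Lambda),\qquad R_{2N}\phi_{1-s}(\Lambda),\qquad s\in[0,1].
$$
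These three paths avoid $\Lambda^{\pm N}$ and end at $\Lambda^{2N}$. Cutting off Hamiltonians, we realize them by a contact isotopy of $S^*X$ fixing $\Lambda^{\pm N}$. Finally, slide $(\Lambda^{-N},\Lambda^{2N},\Lambda^N)$ to $(\Lambda,\Lambda^{2c},\Lambda^c)$. This contradicts Lemma \ref{lem:copies}(a).

(b) Cut off $\phi_s$ so that it has compact support in $U$ and is unchanged near $\Lambda$. For large $N$, it is the identity near $\Lambda^N\cup\Lambda^{2N}$. Conjugate it by a slide that is the identity near $\Lambda$ and carries $(\Lambda^c,\Lambda^{2c})$ to $(\Lambda^N,\Lambda^{2N})$. The result satisfies the hypothesis of Lemma \ref{lem:copies}(b), and its time one map agrees with $\phi_1$ on $\Lambda$. The claim follows because $\phi_*$ is compatible with $\mhom$.
\end{proof}

\section{Loops of contact structures on tori}\label{sec:pi1}

We begin with an explicit model for the construction of \cite{B1}. Let $(P^{2m},\lambda)$ be a Liouville domain with Liouville field $Z$, and let $\psi$ be a symplectomorphism supported in its interior. Choose $u:P\to[0,1]$ vanishing exactly and transversely on $\partial P$, with $du(Z)\le0$, and equal to $1$ outside a thin collar on which $\psi$ is the identity. Write $\eta=(\eta_1,\eta_2)=|\eta|(\cos\theta,\sin\theta)$, with $\theta\in[-\pi,\pi]$. The open book $M$ is obtained from $\{|\eta|^2=u\}\subset P\times\RR^2$ by cutting along $\theta=\pm\pi$ and regluing by $\psi$. For large $K$, it carries the contact form
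$$
\beta=\lambda+K(\eta_1d\eta_2-\eta_2d\eta_1)+\chi(\theta)(\psi^*\lambda-\lambda),
$$
where $\chi=0$ for $\theta\le\pi/2$ and $\chi=1$ near $\pi$. Every closed contact manifold arises in this way, with Weinstein page \cite{Gx2,HH}.

On $Y=M\times T^2$, with $T^2=\RR^2/\ZZ^2$, put $\alpha_\epsilon=\beta+\epsilon(\eta_1dx+\eta_2dy)$ and $\omega=dy\wedge dx$. A direct computation gives
\begin{equation}\label{eq:vol}
\alpha_\epsilon\wedge(d\alpha_\epsilon+\tau\omega)^{m+1}=(m+1)\Big(\epsilon^2\big(u-\tfrac12du(Z)\big)\,d\theta\wedge d\lambda^m+\tau\,\beta\wedge d\beta^m\Big)\wedge\omega .
\end{equation}
Hence $\alpha=\alpha_1$ defines a $T^2$-invariant contact structure $\xi$, the \emph{Bourgeois structure}. By \eqref{eq:vol}, it is homotopic to $\ker\beta\oplus TT^2$ as an almost contact structure.

We will stabilize open books. Given a Lagrangian disk $D\subset P$ with Legendrian boundary, attach a Weinstein handle along $\partial D$, and compose $\psi$ with the Dehn twist along the union of $D$ and the core. The new open book is contactomorphic to the old one \cite{Gx2,vK}. Smoothly, it results from attaching two cancelling handles to $M\times[0,1]$ near $D$. If $D$ lies in a $\psi$-invariant open set $P'$, we can therefore identify the two manifolds by a diffeomorphism that is the identity outside the part of $M$ over $P'$. We regard stabilization as a change of $(\beta,\eta)$ on the fixed manifold $M$, supported over $P'$. We always take $K$ large enough, and the collar $\{u<1\}$ thin enough, for both open books.

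The simplest stabilization is the boundary connected sum with $D^*S^m$, which we call \emph{small}. It can be performed over an arbitrarily small neighborhood of any point of $\partial P$. The zero section of the summand is an exact Lagrangian sphere contained in a ball of $M$.

We consider contact manifolds $M$ with the following property.
\begin{itemize}
\item[$(*)$] The universal cover $\widetilde M$ is contactomorphic to an open subset of $S^*X$, for some closed manifold $X$.
\end{itemize}
Put $\widehat Y=\widetilde M\times\RR_x\times S^1_y$, with the lift of $\xi$ and the contact vector field $R=\partial_x$.

\begin{lemma}\label{lem:embed}
If $M$ satisfies $(*)$, there is an open contact embedding $\widehat Y\to S^*(X\times S^1)$. It identifies $\{x=0,\ \eta_2=0\}$ with the product of $\{\eta_2=0\}\subset S^*X$ and the zero section of $T^*S^1$. Moreover, $(Y,\xi)$ satisfies $(*)$.
\end{lemma}

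This is an explicit instance of the uniqueness of neighborhoods of convex hypersurfaces \cite{Gx1}. The hypersurface $\{x=0\}$ is also studied in \cite{AZ}.

\begin{proof}
Let $\varrho_x$ be the flow of the contact vector field on $M$ with Hamiltonian $\eta_1$, and write $\varrho_x^*\beta=e^{f_x}\beta$. Define $\iota:M\times\RR\times S^1\to M\times T^*S^1$ by
$$
\iota(z,x,y)=\big(\varrho_x(z),\ y,\ \sigma=e^{f_x(z)}\eta_2(z)\big).
$$
Then $\iota^*(\beta+\sigma dy)=e^{f_x}\alpha$, so $\iota$ is a local contactomorphism. It is the flow-out of the graph $\{\sigma=\eta_2\}$ under the flow $(z,y,\sigma)\mapsto(\varrho_x(z),y,e^{f_x(z)}\sigma)$. This flow is therefore transverse to the graph. The graph is connected and separating, so each orbit meets it at most once. Hence $\iota$ is injective.

Lift $\iota$ to $\widehat Y\to\widetilde M\times T^*S^1$, and note that the target is an open subset of $S^*(X\times S^1)$. Unwrapping $y$ as well embeds $\widetilde M\times\RR^2$ in $S^*(X\times\RR)$, which embeds in $S^*(X\times S^1)$.
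\end{proof}

Let $L\subset P$ be a closed connected exact Lagrangian, with $\lambda|_L=dg$ and $u=1$ near $L$. Assume that $L\times\{\theta=0\}$ lifts to $\widetilde M$, and choose a lift. We obtain a Legendrian
$$
\Lambda_L=\{(z,\ \theta=0,\ x=-g(z),\ y):z\in L,\ y\in S^1\}\subset\widehat Y .
$$

\begin{lemma}\label{lem:deck}
Assume $(*)$. If a contact isotopy of $\widehat Y$ carries $\Lambda_L$ to its image under a deck transformation $(v,j)\in\pi_1(M)\times\ZZ$, then $v$ is trivial.
\end{lemma}

\begin{proof}
We have $\alpha(R)=1$ on $\Lambda_L$, and its translates in $x$ are disjoint and leave every compact set. So $\Lambda_L$ is escaping. If $v$ is nontrivial, the image of $\Lambda_L$ lies over a different lift of $L$, and misses all these translates. This contradicts Proposition \ref{prop:rigid}(a).
\end{proof}

Define contact structures $\zeta_n$ on $T^{2n+1}$ by induction. The circle $(T^1,\zeta_0)$ is an open book whose page is a point, and $\zeta_1$ is its Bourgeois structure. For $n\ge2$, choose an open book for $\zeta_{n-1}$, perform a small stabilization, and identify the result with $(T^{2n-1},\zeta_{n-1})$ by a contactomorphism. Let $\zeta_n$ be the resulting Bourgeois structure. Since $\RR\subset S^*S^1$, Lemma \ref{lem:embed} shows that every $\zeta_n$ satisfies $(*)$.

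\begin{proposition}\label{prop:conj}
For every $n\ge1$, the morphism
$$
\ZZ^{2n-1}\times\ZZ^2=\pi_1(T^{2n+1})\to\pi_1(\Xi(T^{2n+1}),\zeta_n)
$$
induced by translations has kernel $0\times\ZZ^2$. Its image is a formally trivial subgroup isomorphic to $\ZZ^{2n-1}$.
\end{proposition}

\begin{proof}
The kernel contains $0\times\ZZ^2$ by invariance. If $(v,j,j')$ is in the kernel, the corresponding loop of translations is homotopic to a loop of contactomorphisms. This loop lifts to a contact isotopy of $\widehat Y$ ending at the deck transformation $(v,j)$. Apply Lemma \ref{lem:deck} to the sphere of the small stabilization, or to the page if $n=1$. We obtain $v=0$.

By \eqref{eq:vol} and induction, $\zeta_n$ is homotopic to a translation invariant almost contact structure. Hence all these loops are formally trivial.
\end{proof}

This proves the conjecture. We now obtain more loops by moving small stabilizations along the binding.

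\begin{proposition}\label{prop:rank}
For all $n\ge2$ and $r\ge0$, there is a $T^2$-invariant contact structure $\xi$ on $T^{2n+1}$ such that $\pi_1(\Xi(T^{2n+1}),\xi)$ contains $\ZZ^{2n-1+r}$.
\end{proposition}

\begin{proof}
Let $m=n-1$. We first find an open book on $M=T^{2m+1}$, satisfying $(*)$, whose binding $\partial P$ contains disjoint embedded transverse loops $\ell_0,\dots,\ell_r$ that are not contractible in $M$. If $m\ge2$, take a Weinstein open book for $\zeta_m$. Then $\pi_1(\partial P)\to\pi_1(P)\to\pi_1(M)$ is onto, and every loop in $\partial P$ can be approximated by transverse ones.

If $m=1$, start with an open book for $\zeta_1$. Since $\pi_1(P)\to\pi_1(M)$ is onto, some embedded arc with both ends on one binding component closes up to an essential loop in $M$. If all binding components are contractible, stabilizing along this arc creates an essential one. Now pass to a finite cover of $T^3$ in which an essential component has at least $r+1$ preimages.

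Write $\lambda=t\lambda_\partial$, $t\le1$, on a collar where $\psi$ is the identity, and take $u=u(t)$. After moving $\partial P$ along the Liouville flow, we may assume that $\lambda_\partial=d\vartheta+\lambda_0$ on disjoint tubes $\RR/c_i\ZZ\times D^{2m-2}$ around the $\ell_i$. Here $\lambda_0$ is the standard Liouville form of the disk. Let $\rho_i$ be a compactly supported function on the open disk, equal to $c_i$ near its center. Let $\kappa(t)$ vanish near the inner end of the collar, and equal $t$ on a neighborhood of $\{u<1\}$.

The Hamiltonian flow $g^i_s$ of $\kappa\rho_i$ preserves $t$. It satisfies $(g^i_s)^*\lambda=\lambda+df^i_s$, where $f^i_s$ vanishes near $\{u<1\}$ and outside the support of $\kappa\rho_i$. Hence
$$
G^i_s(z,\eta,x,y)=\big(g^i_s(z),\ \eta,\ x-f^i_s(z)\eta_1,\ y-f^i_s(z)\eta_2\big)
$$
is a flow on $Y$ preserving $\alpha$. These flows have disjoint supports. Near $\ell_i$, the flow $g_s^i$ is the rotation $\vartheta\mapsto\vartheta+c_is$. So $G^i_1$ is the identity over a neighborhood of $\ell_i$.

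Perform a small stabilization in this neighborhood, for each $i=0,\dots,r$. Let $\xi$ be the new Bourgeois structure, and let $\Lambda_i\subset\widehat Y$ be the Legendrian defined by the $i$-th sphere. The $G^i_s$ are still diffeomorphisms of $Y$, and each $G^i_1$ preserves $\xi$. Writing $\tau_w$ for the translation by $w\in T^{2m+1}$, we obtain a map
$$
T^{2m+1}\times T^r\to\Xi(Y),\qquad (w,s_1,\dots,s_r)\mapsto(\tau_wG^1_{s_1}\cdots G^r_{s_r})_*\xi .
$$
Suppose that it kills the class $(v,k_1,\dots,k_r)$. Then the path $s\mapsto\tau_{sv}G^1_{sk_1}\cdots G^r_{sk_r}$ is homotopic, with fixed ends, to a contact isotopy. The lift of this isotopy to $\widehat Y$ carries $\Lambda_0$ to $v\Lambda_0$, and $\Lambda_i$ to $(v+k_i[\ell_i])\Lambda_i$ for $i\ge1$. Lemma \ref{lem:deck} gives $v=0$ and $k_i=0$ for all $i$.
\end{proof}

\section{Infinite rank in every degree}\label{sec:pik}

\begin{proposition}\label{prop:inf}
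Let $M$ be a closed connected contact manifold of dimension $2m+1\ge7$ satisfying $(*)$. Then $M\times T^2$ carries a $T^2$-invariant contact structure $\xi$ such that, for every $k\ge1$, the group $\pi_k(\Xi(M\times T^2),\xi)$ contains a formally trivial subgroup $\ZZ^\infty$. In particular, this holds on $T^{2n+1}$ for all $n\ge4$.
\end{proposition}

We will arrange that $Y$ contains the cosphere bundle of $\Omega\times T^2$, where $\Omega\subset\RR^m$ has large homotopy groups. Diffeomorphisms of $\Omega$ then act on $Y$, and Proposition \ref{prop:rigid}(b) remembers how they act on local systems.

\subsection*{The contact structure}
Let $O\subset\RR^m$ be an open round ball centered at $0$. We may assume that the page contains $D^*O=\{(q,p):q\in O,\ |p|\le1\}$, meeting $\partial P$ along $\{|p|=1\}$, and that on this set $\lambda=p\,dq$, $\psi=\mathrm{id}$ and $u=u(|p|)$. Indeed, consider a larger domain $\{|q|\le a,\ |p|\le1\}$, with rounded corners, and the form $p\,dq-d\langle p,v(q)\rangle$. Here $v$ is a $C^1$-small radial vector field, zero on $O$ and outward pointing along $|q|=a$. Deforming $v$ linearly to $q/2$ shows that this Liouville domain is homotopic to the standard ball. Its boundary connected sum with the page does not change $M$.

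Over $D^*O$, we have $\alpha=p\,dq+\eta_1d(x+K\eta_2)+\eta_2d(y-K\eta_1)$. As in \cite{LMN}, the map
\begin{equation}\label{eq:chart}
(q,p,\eta,x,y)\mapsto\big(q,\ x+K\eta_2,\ y-K\eta_1;\ [p,\eta]\big)
\end{equation}
is thus a contactomorphism from this part of $Y$ onto $S^*(O\times T^2)$.

Choose a round sphere $C_\infty\subset O$ of codimension $1$, and disjoint closed round balls $B_0,\dots,B_4$ inside it. In the interior of $B_i$, choose a round sphere $C_i$, of codimension $2$ for $i\le3$ and of codimension $3$ for $i=4$. Let $N_i$ be thin closed tubular neighborhoods of these six spheres. Let $\Omega'$ be the inner component of $O\setminus N_\infty$ with $N_1,\dots,N_4$ removed, and put $\Omega=\Omega'\setminus N_0$.

Thickening two hemispheres, choose closed balls $V_i',V_i''\subset\operatorname{int}N_i$, with transverse analytic boundaries, whose interiors cover $C_i$. The inward unit conormals of the $V_i'$ and the outward unit conormals of the $V_i''$ are twelve disjoint Legendrian spheres in $\partial P$. Each bounds a Lagrangian disk over the corresponding ball. This disk is the graph of the differential of a function that is radial in a parametrization of the ball, bent so as to coincide with the conormal for $|p|\ge\frac12$.

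Stabilize along the twelve disks, using analytic attaching maps, and let $\xi$ be the resulting Bourgeois structure. It differs from the unstabilized one only over the $N_i$.

Let $O'\subset O$ be a closed round ball, concentric with $O$, containing all the $N_i$. Let $\Sigma$ be the subset of the new page formed by $O'$, in the zero section, and twelve open disks. Each disk consists of the conormal rays through one attaching sphere and the core of its handle. The set $\Sigma$ is compact, semianalytic and simply connected, and $\lambda$ vanishes on it. We take $u=1$ near $\Sigma$, and lift $\Sigma\times\{\theta=0\}$ to a Legendrian $\Sigma\subset\widetilde M\subset S^*X$. Near
$$
\Lambda=\Sigma\times\{x=0\}\times S^1\subset\widehat Y,
$$
we have $\alpha=\lambda+Kd\theta+\cos\theta\,dx+\sin\theta\,dy$. Hence $\Lambda$ is escaping.

\subsection*{The microsheaves}
Take $\Bbbk=\QQ$ and grade homologically. Let
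$$
A=\QQ\langle a_0,a_1,a_2,a_4\rangle/(a_0^2,a_1^2,a_2^2,a_4^2),
$$
where $a_0,a_1,a_2$ have degree $0$ and $a_4$ has degree $1$, and put $a_3=-a_0$. The words in the four generators with no two equal consecutive letters form a basis of $A$. In particular, $A$ is free as a left module over each $\QQ[a_i]/(a_i^2)$.

The stalk of a local system of complexes is a module over the homology of the based loop space. A class in $\pi_d$, $d\ge2$, thus acts on it by an endomorphism of degree $d-1$. The action of $\pi_1$ on $\pi_d$ corresponds to conjugation. By Samelson's theorem, Whitehead products correspond to graded commutators, up to sign.

\begin{lemma}\label{lem:sheaves}
There are $\cF,\cF'\in\msh(\Sigma)$ with $\mhom(\cF,\cF')|_\Omega\cong E\otimes W$, where $W$ is a nonzero graded vector space and $E$ is a local system on $\Omega$ with the following properties. Outside the interiors of the $B_i$, it is constant with stalk $A$. The meridian of $C_i$ acts by left multiplication by $1+a_i$ for $0\le i\le3$, and by $a_4$ for $i=4$.
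\end{lemma}

\begin{proof}
Let $j+1$ be the codimension of $C_i$. For $j\ge1$, let $e_i\in H^j(O\setminus C_i)$ be the linking class. Let $e_\infty\in H^0(O\setminus C_\infty)$ equal $1$ outside the sphere and $0$ inside. If $O_1$ is open and $O_2$ is closed, then $H^j(O_1\cap O_2)$ is the group of morphisms $\QQ_{O_1}\to\QQ_{O_2}[j]$. So $e_i$ defines an exact triangle of sheaves on $O$,
$$
G_i\to\QQ_{O\setminus V_i'}\xrightarrow{e_i}\QQ_{O\setminus\operatorname{int}V_i''}[j].
$$
The microsupport at infinity of $G_i$ consists of the inward conormal of $V_i'$ and the outward conormal of $V_i''$. Along each of them only one of the last two terms contributes, so $G_i$ is simple there.

Outside $N_\infty$, the sheaf $G_\infty$ vanishes on the outer component and is constant with stalk $\QQ\oplus\QQ[-1]$ on the inner one. For $i\le4$, the sheaf $G_i$ is a local system outside $N_i$, with stalk $\QQ\oplus\QQ[j-1]$ and extension class $e_i$. We can therefore identify its stalk with $\QQ[a_i]/(a_i^2)$, so that the meridian acts by $1+a_i$ if $j=1$ and by $a_i$ if $j=2$. The class $e_i$ vanishes away from a disk in $B_i$ spanning $C_i$, so $G_i$ is constant near $\partial B_i$.

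Write $A=\QQ[a_i]/(a_i^2)\otimes A_i$ as a left module. Glue the sheaves $G_i\otimes A_i$ on the $B_i$ to the constant sheaf $A$ outside. Call the result $F_1$, and put $E=F_1|_\Omega$ and $F=G_\infty\otimes F_1$. At every point, one of the two factors of $F$ is locally constant. So $F$, like $G_\infty$, is supported in $O'$ and microsupported at infinity in the twelve conormals. Along each of them, it is a simple microsheaf tensored with a graded vector space.

Near $\{q\in O',\ |p|\le\frac12,\ \theta=0\}$, we have $\beta=p\,dq+dt$ with $t=K\theta$. This set is star-shaped for the contact dilations of $J^1\RR^m$. By the contact disk theorem \cite[Section 2.6]{Ge} and (S1), we may assume that its neighborhood is embedded in $S^*X$ in the standard way, through $J^1\RR^m\subset S^*\RR^{m+1}$ and a coordinate chart of $X$. Then $G_\infty\boxtimes\QQ_{[0,\infty)}$ and $F\boxtimes\QQ_{[0,\infty)}$ define microsheaves on $\Sigma\cap\{|p|<\frac12\}$.

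This open subset of $\Sigma$ meets each of the twelve disks in a collar $S^{m-1}\times(0,\frac12)$, which is simply connected since $m\ge3$. By (S2), every simple microsheaf on the collar extends over the disk. So both microsheaves extend to objects $\cF,\cF'$ of $\msh(\Sigma)$. Over $\Omega$, their $\mhom$ is the sheaf of morphisms from $G_\infty$ to $F$, which is $E\otimes\End(\QQ\oplus\QQ[-1])$.
\end{proof}

\subsection*{The families}
Let $\cD$ be the identity component of the group of compactly supported diffeomorphisms of $\Omega'$, and let $\cD_0$ be the subgroup fixing $B_0$ pointwise. Fix a base point $q_0\in\partial B_0$, and put $d=\max(k,2)$. The space of embeddings of $B_0$ in $\Omega'$ is homotopy equivalent to $\Omega'\times GL_m(\RR)$. Isotopy extension therefore gives a morphism $\pi_d(\Omega')\to\pi_d(\cD,\cD_0)$ that is a right inverse of evaluation at $q_0$. Represent the image of $\gamma$ by a smooth family $h_b\in\cD$, $b\in D^d$, with $h_b\in\cD_0$ for $b\in S^{d-1}$ and $h_{b_0}=\mathrm{id}$ at the base point $b_0\in S^{d-1}$.

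Through \eqref{eq:chart}, a compactly supported diffeomorphism of $\Omega'\times T^2$ lifts to a diffeomorphism of $Y$ that preserves the unstabilized contact structure. If it is the identity on $B_0\times T^2$, its lift is the identity over all the $N_i$, and so preserves $\xi$.

For $k\ge2$, let $\hat h_b$ be the lift of $h_b\times\mathrm{id}$. This family defines a class in $\pi_k(\Diff(Y),\Cont(Y,\xi))$. For $k=1$, view the $2$-disk $h_b$ as a path of based loops $y\mapsto h_{s,y}$ in $\cD$, from the constant loop to a loop in $\cD_0$. Let $\hat h_s$ be the lift of $(q,x,y)\mapsto(h_{s,y}(q),x,y)$. This construction maps the identity component of the loop space of $\cD/\cD_0$ to $\Xi(Y)$. In both cases, we obtain a group morphism
$$
\Phi_k:\pi_d(\Omega')\to\pi_k(\Xi(Y),\xi).
$$

\begin{proof}[Proof of Proposition \ref{prop:inf}]
Let $E'$ be the local system on $\Omega'$ that agrees with $E$ outside $B_0$ and is constant on $B_0$. Let $\gamma\in\pi_d(\Omega')$ act on its stalk $A$ by $\Gamma$. We claim that, if $\Phi_k(\gamma)=0$, then $\Gamma$ commutes with left multiplication by $a_0$.

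Define $H,\mathrm{pr}:\Omega\times S^{d-1}\to\Omega$ by $H(q,b)=h_b(q)$ and $\mathrm{pr}(q,b)=q$. We first show that $\Phi_k(\gamma)=0$ implies
\begin{equation}\label{eq:iso}
H^*(E\otimes W)\cong\mathrm{pr}^*(E\otimes W).
\end{equation}
The family $\hat h$ is homotopic, relative to its boundary, to a family of contactomorphisms. Lift everything to $\widehat Y$, starting from the identity. The chart \eqref{eq:chart} is the product of $T^2$ and a simply connected set, so the lift of $\hat h$ is given by the same formulas on each sheet. Over $\Omega$, the Legendrian $\Lambda$ is the positive conormal of $\{x=0\}$. The boundary values of $\hat h$ therefore preserve $\Lambda$. They act on its open subset $\Omega\times S^1$ as the underlying diffeomorphisms do, and fix the rest of $\Lambda$ pointwise.

By Lemma \ref{lem:embed}, $\Lambda$ is the product of $\Sigma\subset S^*X$ and the zero section of $T^*S^1$. Pullback along $X\times S^1\to X$ turns $\cF,\cF'$ into microsheaves on $\Lambda$, whose $\mhom$ is the pullback of $\mhom(\cF,\cF')$. If $k=1$, we have a contact isotopy of $\widehat Y$ whose time one map acts on $\Omega\times S^1$ by $(q,y)\mapsto(h_{1,y}(q),y)$. Proposition \ref{prop:rigid}(b) gives \eqref{eq:iso}.

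If $k\ge2$, we have contactomorphisms $g_b$ of $\widehat Y$, $b\in D^k$, extending the $\hat h_b$, $b\in S^{k-1}$. Any family $g_b$ parametrized by $S^{k-1}$ defines a contactomorphism of the open subset $\widehat Y\times T^*S^{k-1}$ of $S^*(X\times S^1\times S^{k-1})$. On symplectizations, it is given by
$$
(z,b,\sigma)\mapsto\big(g_b(z),\ b,\ \sigma-\lambda_{\mathrm{can}}(\partial_bg_b(z))\big).
$$
Applying this to the families $b\mapsto g_{(1-s)b_0+sb}$ gives a contact isotopy. The Legendrian $\Lambda\times S^{k-1}$ is escaping for the lift of $R$. The time one map preserves it, because $\partial_b\hat h_b$ is tangent to $\Lambda$ or zero along $\Lambda$. It acts over $\Omega$ by $(q,y,b)\mapsto(h_b(q),y,b)$. Apply Proposition \ref{prop:rigid}(b) to the pullbacks of $\cF,\cF'$, and restrict to one value of $y$. This proves \eqref{eq:iso}.

Now choose a meridian $\mu_3\subset B_3$ of $C_3$ so close to $N_3$ that all $h_b$ fix it pointwise. Let $l$ be a path in $\Omega$ from a point of $\mu_3$ to $q_0$, running first in $B_3$ and then outside the balls. Let $\mu_0\subset B_0$ be a meridian of $C_0$ based at $q_0$, and consider the loop $c=l\,\mu_0\,l^{-1}\mu_3$. Its monodromy on $E$ is $(1+a_0)(1-a_0)=1$, so $c^*E$ is constant. By \eqref{eq:iso}, the pullback of $E\otimes W$ to $S^1\times S^{d-1}$ under $(t,b)\mapsto h_b(c(t))$ is constant as well.

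Parallel transport along the loops $h_b\circ c$ is an automorphism of the constant sheaf $A$ on $S^{d-1}$. It defines an element of $\End(A)\otimes H^*(S^{d-1})$, and by the above this element is $1$. We compute it. For $b\in S^{d-1}$, the meridians $\mu_0,\mu_3$ are fixed, and the paths $h_b\circ l$ avoid the interior of $B_0$. Transport along these paths can thus be computed in $E'$. The paths $h_b\circ l$, $b\in D^d$, have a fixed initial point, and their endpoints sweep out $\gamma$. So the transport along the boundary family is $1+\Gamma\varepsilon$, where $\varepsilon$ is a generator of $H^{d-1}(S^{d-1})$. We obtain
$$
1=(1-a_0)(1+\Gamma\varepsilon)^{-1}(1+a_0)(1+\Gamma\varepsilon)=1+(1-a_0)(a_0\Gamma-\Gamma a_0)\varepsilon .
$$
Since $1-a_0$ is invertible, the claim follows.

It remains to find enough classes $\gamma$. The product of the meridians of $C_1$ and $C_2$, in the appropriate order, acts on $A$ by $g=(1+a_1)(1+a_2)$. Let $\nu_j\in\pi_2(\Omega')$ be the image of the meridian of $C_4$ under the $j$-th power of this loop. It acts by $y_j=g^ja_4g^{-j}$. For $j\ge0$, put
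$$
\gamma_j=[\nu_j,[\nu_{j+1},[\dots,\nu_{j+d-2}]]]\in\pi_d(\Omega'),
$$
with $\gamma_j=\nu_j$ if $d=2$. It acts by left multiplication by an iterated commutator $\Gamma_j\in A$. This is a nonempty signed sum of distinct monomials, each containing every one of $y_j,\dots,y_{j+d-2}$ exactly once.

For $j\geq 0$, the longest word in $g^j$ is $(a_1a_2)^j$. So the integer powers of $g$ are linearly independent, and they extend to a basis of the subalgebra $A'$ generated by $a_1,a_2$. The monomials
$$
y_{i_1}\cdots y_{i_{d-1}}=g^{i_1}a_4\,g^{i_2-i_1}a_4\cdots a_4\,g^{-i_{d-1}},
$$
with distinct consecutive indices, are then distinct reduced words in the free product of $A'$ and $\QQ[a_4]/(a_4^2)$. Hence the $\Gamma_j$ are linearly independent.

A nontrivial linear combination $\Gamma$ of the $\Gamma_j$ has positive degree and does not involve $a_0$. Every word of $a_0\Gamma$ begins with $a_0$, and no word of $\Gamma a_0$ does. So $a_0\Gamma\ne\Gamma a_0$. By the claim, the classes $\Phi_k(\gamma_j)$ freely generate a subgroup $\ZZ^\infty$.

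Finally, almost contact structures on $Y$ are, up to homotopy, sections of a bundle with compact, simply connected fiber $SO(2m+3)/U(m+1)$. The homotopy groups of this space of sections are polycyclic, so their abelian subgroups are finitely generated. The formally trivial classes in our $\ZZ^\infty$ therefore form a subgroup of infinite rank. The statement on tori follows by taking $M=(T^{2n-1},\zeta_{n-1})$.
\end{proof}

\begin{remark}
One further small stabilization, away from $D^*O$, does not affect this proof. By Lemma \ref{lem:deck}, the translations then also generate a subgroup $\ZZ^{2n-1}$ at the same contact structure on $T^{2n+1}$. The bound $n\ge4$ is needed for our method, because open subsets of $\RR^{n-1}$ are aspherical when $n\le3$.
\end{remark}

\section*{Appendix: proof of Lemma \ref{lem:copies}}

Put $\Lambda_1=\Lambda$, $\Lambda_2=\Lambda^c$, $\Lambda_3=\Lambda^{2c}$ and $\LL=\Lambda_1\cup\Lambda_2\cup\Lambda_3$. Let $\mm_i:\Sh_\LL\to\msh(\Lambda_i)$ be the components of $\mm$. We first show that $\mm_1$ has a left adjoint $\ell$ such that
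\begin{equation}\label{eq:adj}
\mm_2\ell\ \text{ is an equivalence},\qquad \mm_3\ell=0 .
\end{equation}

Apply (S3) to $\LL$, with $\delta<c/2$. For $\cF\in\msh(\Lambda_1)$, extended by zero to $\LL$, the sheaf $w\cF$ is microsupported in $\Lambda^{-\delta}\cup\Lambda^\delta$. Cut off the Reeb flow to a contact isotopy $\rho$ that slides $\Lambda^\delta$ to $\Lambda^{c-\delta}$ and is the identity near $\LL\cup\Lambda^{-\delta}$. Put
$$
\ell\cF=Q_\delta Q_\rho\, w\cF[-1].
$$
This sheaf is microsupported in $\Lambda_1\cup\Lambda_2$, so $\mm_3\ell=0$. Up to a shift, $\mm_2\ell$ is the composition of the equivalences $(R_\delta)_*\rho_*(R_\delta)_*$. For $G\in\Sh_\LL$, we have natural isomorphisms
$$
\Hom(\ell\cF,G)\cong\Hom(Q_\rho w\cF[-1],G)\cong\Hom(w\cF[-1],G)\cong\Hom(\cF,\mm_1G).
$$
The first and last come from (S3). The middle one holds because $Q_\rho G\cong G$, by (S1). This proves \eqref{eq:adj}.

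Now suppose that $\phi_1$ preserves $\LL$ and $\Lambda_1$. Then $Q_\phi$ is an autoequivalence of $\Sh_\LL$ with $\mm_1Q_\phi\cong\phi_*\mm_1$. Passing to left adjoints gives
\begin{equation}\label{eq:comm}
Q_\phi\,\ell\cong\ell\,\phi_* .
\end{equation}

(a) If $\phi_1$ exchanges $\Lambda_2$ and $\Lambda_3$, then $\mm_3Q_\phi\cong\phi_*\mm_2$. By \eqref{eq:adj} and \eqref{eq:comm},
$$
\phi_*\mm_2\ell\cong\mm_3Q_\phi\ell\cong\mm_3\ell\,\phi_*=0 .
$$
The left side is an equivalence, so $\msh(\Lambda)=0$.

(b) Let $\cF\in\msh(\Lambda_2)$. For small $\delta$, the microsupport at infinity of $w\cF$ lies in the open set where all $\phi_s$ are the identity. So $Q_\phi w\cF\cong w\cF$ by (S1). By (S3), for $G\in\Sh_\LL$ we obtain natural isomorphisms
$$
\Hom(\cF,\mm_2Q_\phi G)\cong\Hom(w\cF[-1],Q_\phi G)\cong\Hom(w\cF[-1],G)\cong\Hom(\cF,\mm_2G).
$$
Hence $\mm_2Q_\phi\cong\mm_2$. By \eqref{eq:comm}, we have $\mm_2\ell\,\phi_*\cong\mm_2Q_\phi\ell\cong\mm_2\ell$. Since $\mm_2\ell$ is an equivalence, $\phi_*$ is isomorphic to the identity. \qed

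\begin{thebibliography}{99}

\bibitem{AZ} R. Avdek, Z. Zhou, Bourgeois' contact manifolds are tight, arXiv:2404.16311.

\bibitem{B1} F. Bourgeois, Odd dimensional tori are contact manifolds, \emph{Int. Math. Res. Not.} \textbf{2002}, no. 30, 1571--1574.

\bibitem{B2} F. Bourgeois, Contact homology and homotopy groups of the space of contact structures, \emph{Math. Res. Lett.} \textbf{13} (2006), 71--85.

\bibitem{BC} J. Bowden, D. Crowley, Contact open books with flexible pages, arXiv:2106.06253.

\bibitem{CP} R. Casals, F. Presas, A remark on the Reeb flow for spheres, arXiv:1304.5785.

\bibitem{CS} R. Casals, O. Sp\'a\v{c}il, Chern--Weil theory and the group of strict contactomorphisms, arXiv:1409.1913.

\bibitem{FG} E. Fern\'andez, F. Gironella, A remark on the contactomorphism group of overtwisted contact spheres, arXiv:1910.01359.

\bibitem{Ge} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, 2008.

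\bibitem{GG} H. Geiges, J. Gonzalo, On the topology of the space of contact structures on torus bundles, \emph{Bull. London Math. Soc.} \textbf{36} (2004), 640--646.

\bibitem{GK} H. Geiges, M. Klukas, The fundamental group of the space of contact structures on the $3$-torus, arXiv:1210.5444.

\bibitem{Gi} F. Gironella, Examples of contact mapping classes of infinite order in all dimensions, arXiv:1809.07762.

\bibitem{Gx1} E. Giroux, Convexit\'e en topologie de contact, \emph{Comment. Math. Helv.} \textbf{66} (1991), 637--677.

\bibitem{Gx2} E. Giroux, G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures, \emph{Proc. ICM Beijing 2002}, Vol. II, 405--414.

\bibitem{Gu} S. Guillermou, Sheaves and symplectic geometry of cotangent bundles, \emph{Ast\'erisque} \textbf{440} (2023).

\bibitem{GKS} S. Guillermou, M. Kashiwara, P. Schapira, Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems, \emph{Duke Math. J.} \textbf{161} (2012), 201--245.

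\bibitem{HH} K. Honda, Y. Huang, Convex hypersurface theory in contact topology, arXiv:1907.06025.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{vK} O. van Koert, Lecture notes on stabilization of contact open books, \emph{M\"unster J. Math.} \textbf{10} (2017), 425--455.

\bibitem{Ku} C. Kuo, Wrapped sheaves, \emph{Adv. Math.} \textbf{415} (2023).

\bibitem{KL} C. Kuo, W. Li, Spherical adjunction and Serre functor from microlocalization, arXiv:2210.06643.

\bibitem{LMN} S. Lisi, A. Marinkovi\'c, K. Niederkr\"uger, On properties of Bourgeois contact structures, arXiv:1801.00869.

\bibitem{MN} P. Massot, K. Niederkr\"uger, Examples of non-trivial contact mapping classes in all dimensions, arXiv:1504.03366.

\bibitem{Mi} K. Mishachev, The $N$-copy of a topologically trivial Legendrian knot, \emph{J. Symplectic Geom.} \textbf{1} (2003), 659--682.

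\bibitem{NS} D. Nadler, V. Shende, Sheaf quantization in Weinstein symplectic manifolds, arXiv:2007.10154.

\bibitem{SS} J. Sabloff, M. Sullivan, Families of Legendrian submanifolds via generating families, arXiv:1311.0528.

\end{thebibliography}

\end{document}
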